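\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rinj}{r_{\mathrm{inj}}}

\title{The exact uniqueness radius of Huber means\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article determines how widely a distribution on a Riemannian manifold can be spread before its Huber mean may cease to be unique. When the sectional curvatures are at most $1$, and within half the injectivity radius, the critical radius of the support is $\arctan(1/\cos c)$ for a cutoff $c<\pi/2$, and $\pi/2$ for every larger cutoff. The radius previously known to suffice was $\pi/4$ for all $c<\pi$, and the optimal value was posed as an open problem by Lee and Jung. Up to the critical radius, uniqueness fails only for distributions that sit on one geodesic and are divided in half by a gap longer than $2c$. Beyond it, uniqueness fails for three points on a sphere. We also find the exact radius for the pseudo-Huber mean. It equals $\pi/2$ if and only if $c\ge\sqrt3$, which corrects an earlier statement. As consequences, every critical point in the ball is a global minimizer, and the central limit theorem holds without assuming uniqueness or a nonsingular Hessian.
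\end{abstract}

\section{Introduction}

A location parameter can be estimated and tested only once it is known to be well defined. On a positively curved manifold this is a real restriction, and the usual remedy is to confine the distribution to a ball. If the sectional curvatures are at most $1$, the Fr\'echet mean is unique on balls of radius less than $\pi/2$, and the geometric median of a distribution not carried by a geodesic is unique on balls of radius less than $\pi/4$. In both statements the radius must also be less than half the injectivity radius.

\citet{LJ24} introduced Huber means on manifolds. These pass from the median to the Fr\'echet mean as the cutoff $c$ grows from $0$ to $\infty$. Their uniqueness theorem (Theorem~2) requires the radius of the median, $\pi/4$, for every $c<\pi$. In their Section~B.3 they leave the optimal radius as an open problem. For $c=1$, their results place it between $0.25\pi$ and about $0.4975\pi$.

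We solve this problem for all $c$, and we solve the corresponding problem for the pseudo-Huber loss. Table~\ref{tab} summarizes the answers. For $c=1$ the radius of the Huber mean is about $0.342\pi$. In particular, a Huber mean with any cutoff $c\ge\pi/2$ is unique on the same balls as the Fr\'echet mean.

\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Loss & Cutoff & Radius known to suffice & Exact radius\\
\midrule
Huber & $0\le c<\pi/2$ & $\pi/4$ & $\arctan(1/\cos c)$\\
Huber & $\pi/2\le c<\pi$ & $\pi/4$ & $\pi/2$\\
Pseudo-Huber & $0<c<\sqrt3$ & $\pi/4$ & $\tilde R(c)\in(\pi/4,\pi/2)$, see \eqref{eq:Rt}\\
Pseudo-Huber & $c\ge\sqrt3$ & $\pi/4$ & $\pi/2$\\
\bottomrule
\end{tabular}
\caption{Uniqueness radii under the curvature bound $1$. The earlier values are those of \citet{LJ24,LJ25}; see also Remark~\ref{rem:correct}.}
\label{tab}
\end{table}

On balls of radius greater than $\pi/4$ the objective function need not be geodesically convex, so other arguments are required. For the Huber loss we divide the ball in two. The objective is convex on an inner ball, and every critical point outside that ball is a strict global minimizer. For the pseudo-Huber loss we prove a sharp moment inequality, which shows that isosceles triangles on $S^2$ are the worst configurations in every dimension.

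\subsection{Related work}

Uniqueness of Riemannian centers of mass goes back to \citet{Karcher77}. The hemisphere theorem for the squared distance is due to \citet{Kendall90} and \citet{Afsari11}. The radius $\pi/4$ for the median appears in \citet{DW78} for the sphere, and in \citet{Yang10} and \citet{Afsari11} for manifolds. \citet{LJ25} treat general convex losses. They reach $\pi/2$ when the second derivative of the loss is positive and nondecreasing, and $\pi/4$ otherwise; both losses studied here fall in the second class. In Hadamard spaces, uniqueness for convex losses is analyzed by \citet{Schotz25}.

We borrow three ideas from \citet{Afsari11}: folding exterior points back into the ball, combining the spherical cosine inequality with the vanishing of the gradient, and counting critical points by the Poincar\'e--Hopf theorem. Our Proposition~\ref{prop:growth} is related to the comparison argument of \citet{Yokota16} for barycenters in CAT$(1)$ spaces. For the squared distance, quadratic growth on balls of any radius less than $\pi/2$ was recently proved by \citet{Schotz26}, with optimal constants, and by \citet{BBS26}; we claim nothing new for that loss. \citet{QYY26} prove a central limit theorem for Huber means on compact manifolds that allows mass near the cut locus. They assume a unique mean and a positive definite Hessian, which are the properties established here.

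\section{Location estimation on a geodesic ball}

\subsection{Setup and notations}

Let $M$ be a complete connected Riemannian manifold of dimension $k$, with distance $d$ and injectivity radius $\rinj(M)$. Let $X$ be an $M$-valued random variable with law $P$. The following assumption is in force throughout.

\medskip
\noindent\underline{(A)} The sectional curvatures of $M$ are at most $1$, and $P$ is supported in the closed ball $B$ with center $o$ and radius $r$, where $0<2r<\min\{\pi,\rinj(M)\}$.
\medskip

No lower curvature bound is needed. A general upper bound $\Delta>0$ is handled by rescaling, which turns a radius $R(c)$ into $R(c\sqrt\Delta)/\sqrt\Delta$. Taking $P$ to be an empirical distribution gives the sample version of each uniqueness result.

For a loss $\rho$ with derivative $\psi$, put $F(m)=E\rho\{d(X,m)\}$. The Huber loss \citep{Huber64} and the pseudo-Huber loss are, up to a constant factor,
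\[
\rho_c(t)=\int_0^t\min\{\tau,c\}\,d\tau\quad(0<c\le\infty),\qquad
\tilde\rho_c(t)=c^2\big(\sqrt{1+t^2/c^2}-1\big)\quad(0<c<\infty),
\]
and we set $\rho_0(t)=t$. A (pseudo) Huber mean is a minimizer of $F$ over all of $M$. Such minimizers exist and lie in $B$, by Lemma~\ref{lem:ball} in the Appendix.

\subsection{A three-point obstruction}

Let $\rho$ be continuous, convex and strictly increasing on $[0,\infty)$, and differentiable on $(0,\infty)$. Write $h=\psi'/\psi$. For $0<t<\pi/2$, $0<s<1$ and $\mu\in\mathbb R$, define
\begin{equation}\label{eq:Xi}
\lambda(t,s)=\frac{1-s^2}{s}\,h(t)+s\cot t,\qquad
\Xi(t,s,\mu)=\frac{\cos t-s\mu\sin t}{\sqrt{1+\mu^2}+\mu\cos t+s\sin t},
\end{equation}
and
\[
\Theta(\rho)=\sup_{t,s}\ \Xi\big(t,s,\lambda(t,s)\big).
\]
The supremum is taken over those $t$ near which $\rho$ is $C^2$.

These quantities describe an isosceles triangle on $S^2$, viewed from a point $m$ of its axis. The base vertices are at distance $t$ from $m$, in directions making the angle $\arccos(-s)$ with the direction of the apex. The apex is at distance $T$. Then $\Xi(t,s,-\cot T)$ is the cotangent of the circumradius. With the weights that make $m$ a critical point, the second derivative of $F$ across the axis is negative exactly when $-\cot T>\lambda(t,s)$.

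\begin{proposition}\label{prop:three}
Suppose that $0<r<\pi/2$ and $\cot r<\Theta(\rho)$. Then every ball of radius $r$ in the unit sphere $S^k$, $k\ge2$, contains three points, not on one great circle, that carry a distribution for which $F$ has more than one minimizer.
\end{proposition}

\section{Theoretical properties within the exact radius}

All proofs are collected in the Appendix.

\subsection{Uniqueness of Huber means}\label{sec:huber}

Define
\[
R(c)=\begin{cases}\arctan(1/\cos c)&\text{if }0\le c<\pi/2,\\ \pi/2&\text{if }\pi/2\le c\le\infty.\end{cases}
\]
Some distributions have several Huber means even on the real line, and they have to be set aside.

\begin{definition}
The distribution $P$ is \emph{$c$-split} if there are a unit speed geodesic $\gamma:[0,L]\to B$ and numbers $s_0,s_1\in[0,L]$ with $s_1-s_0>2c$ such that $P(\gamma[0,s_0])=P(\gamma[s_1,L])=1/2$.
\end{definition}

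\begin{theorem}[Exact radius for Huber means]\label{thm:huber}
Let $c\in[0,\infty]$.
\begin{enumerate}
\item[(a)] Suppose that Assumption (A) holds with $r\le R(c)$. Then the Huber mean is unique if and only if $P$ is not $c$-split. In particular, it is unique if $P$ is not carried by a geodesic segment.
\item[(b)] If $R(c)<r<\pi/2$, then every ball of radius $r$ in $S^k$, $k\ge2$, supports a distribution on three points, not on one great circle, that has more than one Huber mean.
\end{enumerate}
\end{theorem}

The formula has a geometric meaning. In a spherical cap of radius $r$, the midpoint of a chord of length $2c$ lies at distance $a$ from the center, where $\cos r=\cos a\cos c$. The farthest point of the cap is at distance $a+r$ from this midpoint, and $a+r=\pi/2$ exactly when $r=R(c)$. In a larger cap, equal masses at the ends of a slightly longer chord make $F$ constant on a short segment, and the distance to the farthest point is concave along that segment.

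\begin{remark}
Neither bound on $r$ in Assumption (A) can be dropped, whatever the loss. A closed hemisphere supports the uniform law on its equator. This law is invariant under the antipodal map, so it has no unique mean. On the flat torus $(\mathbb R/2L\mathbb Z)^2$ we have $\rinj=L$, and any ball about the origin of radius greater than $L/2$ contains the four points $(\pm L/2,\pm\epsilon)$ for small $\epsilon>0$. The uniform law on these points is invariant under $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(L-x,y)$, and these two isometries have no common fixed point.
\end{remark}

For $c>0$, the proof of Theorem~\ref{thm:huber}(a) rests on the following growth inequality.

\begin{proposition}\label{prop:growth}
Suppose that Assumption (A) holds, let $0<c\le\infty$, and put $b=\min\{c,\pi/2\}$. Let $m\in B$ be a critical point of the Huber objective $F$, and let $a=d(o,m)$. If $\cos r\ge\cos a\cos b$, then for all $q\in B$,
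\[
F(q)-F(m)\ \ge\ \min\{1,c\}\Big(\frac{\cos r}{\cos a}-\cos b\Big)\{1-\cos d(m,q)\}.
\]
\end{proposition}

\subsection{Uniqueness of pseudo-Huber means}\label{sec:pseudo}

For the pseudo-Huber loss, $h(t)=c^2/\{t(c^2+t^2)\}$. Define $\tilde R(c)=\arccot\Theta(\tilde\rho_c)$. Explicitly, with $\lambda=\lambda(t,s)$ as in \eqref{eq:Xi},
\begin{equation}\label{eq:Rt}
\cot\tilde R(c)=\sup_{0<t<\pi/2,\ 0<s<1}\
\frac{(1-s^2)\{\cos t-h(t)\sin t\}}{\sqrt{1+\lambda^2}+\lambda\cos t+s\sin t}.
\end{equation}

\begin{theorem}[Exact radius for pseudo-Huber means]\label{thm:pseudo}
Let $c\in(0,\infty)$.
\begin{enumerate}
\item[(a)] Suppose that Assumption (A) holds with $r<\tilde R(c)$. Then $F$ has exactly one critical point in $B$. This point is the unique pseudo-Huber mean, and the Hessian of $F$ there is positive definite.
\item[(b)] If $\tilde R(c)<r<\pi/2$, then every ball of radius $r$ in $S^k$, $k\ge2$, supports a distribution on three points that has more than one pseudo-Huber mean.
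\item[(c)] We have $\pi/4<\tilde R(c)\le\pi/2$, with $\tilde R(c)=\pi/2$ if and only if $c\ge\sqrt3$. Moreover, $\tilde R(c)\to\pi/4$ as $c\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:correct}
Theorem~2(b) in the arXiv version of \citet{LJ24} asserts uniqueness on an open hemisphere for every $c$. By Theorem~\ref{thm:pseudo}, this is true for $c\ge\sqrt3$ and false for $c<\sqrt3$. The argument given there uses convexity of $\tilde\rho_c\{d(x,\cdot)\}$, which fails on the sphere at distances greater than $\pi/2$. The later paper \citep{LJ25} uses the radius $\pi/4$ for this loss.
\end{remark}

\subsection{Critical points and asymptotic normality}\label{sec:clt}

Descent algorithms locate critical points, so it matters whether these are means. Theorem~\ref{thm:pseudo}(a) answers this question for the pseudo-Huber loss. The answer for the Huber loss is the same.

\begin{corollary}\label{cor:crit}
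Let $0<c\le\infty$, and suppose that Assumption (A) holds with $r\le R(c)$. Then every critical point of $F$ in $B$ is a Huber mean.
\end{corollary}

The central limit theorem of \citet{LJ24} assumes unique population and sample means and a nonsingular expected Hessian. Within the exact radius these assumptions can be omitted.

\begin{corollary}[Central limit theorem]\label{cor:clt}
Suppose that Assumption (A) holds, together with one of the following, in which $m_0$ denotes the unique mean.
\begin{enumerate}
\item[(i)] $\rho=\rho_c$ with $0<c\le\infty$, $r<R(c)$, $P$ is not carried by a geodesic segment, and $d(X,m_0)\ne c$ almost surely.
\item[(ii)] $\rho=\tilde\rho_c$ and $r<\tilde R(c)$.
\end{enumerate}
Let $H$ be the expected Hessian, and $\Sigma$ the covariance of the gradient, of $\rho\{d(X,\cdot)\}$ at $m_0$. Then $H$ is positive definite, and every measurable choice $m_n$ of a sample mean of $n$ independent copies of $X$ satisfies
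\[
\sqrt n\,\Log_{m_0}(m_n)\to N_k(0,H^{-1}\Sigma H^{-1})\quad\text{in distribution.}
\]
\end{corollary}

The conditions on $P$ in (i) hold for every absolutely continuous law when $k\ge2$.

\section{Discussion}

For both losses and every cutoff, the uniqueness radius is $\arccot\Theta(\rho)$, and it is determined by three points on $S^2$. The radii are exact over the class of manifolds in Assumption (A), and on each sphere $S^k$ with $k\ge2$. A particular manifold of nonconstant curvature may allow a larger ball. For the pseudo-Huber loss with $c<\sqrt3$, we have not decided the case of a closed ball of radius exactly $\tilde R(c)$.

Proposition~\ref{prop:three} also applies to the loss $t^p$ with $1<p<2$. There $\cos t-h(t)\sin t\to2-p>0$ as $t\to0$, so the uniqueness radius is less than $\pi/2$. We do not know its value. The convexity property of Lemma~\ref{lem:minorant} is not available for this loss.

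\appendix

\section{Geometric preliminaries}

For distinct $m,x\in B$ we have $d(x,m)\le2r<\min\{\pi,\rinj(M)\}$. Let $u_x\in T_mM$ be the unit vector pointing to $x$, and put
\[
U_x=\sin d(x,m)\,u_x,\qquad U_m=0.
\]
The base point $m$ will be clear from the context. We use two standard forms of the Rauch comparison theorem \citep[see][]{Chavel06}. First, if $J$ is a normal Jacobi field along a unit speed geodesic and $J(0)=0$, then $|J(t)|/\sin t$ is nondecreasing on $(0,\pi)$. Second, for a unit vector $v\in T_mM$,
\begin{equation}\label{eq:hess}
\Hess d(x,\cdot)(v,v)\ge\cot d(x,m)\,\big(1-\ip{u_x}{v}^2\big),
\end{equation}
with equality on the unit sphere.

\begin{lemma}\label{lem:ball}
Under Assumption (A), the following hold.
\begin{enumerate}
\item[(a)] For every continuous strictly increasing loss, minimizers of $F$ exist and lie in $B$.
\item[(b)] The minimizing geodesic between two points of $B$ lies in $B$, and every geodesic segment contained in $B$ is minimizing.
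\item[(c)] For all $x,m,q\in B$,
\begin{equation}\label{eq:cos}
\cos d(x,q)\le\cos d(x,m)\cos d(q,m)+\ip{U_x}{U_q}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L$ with $2r<L<\min\{\pi,\rinj(M)\}$. Define $\Pi:M\to B$ to be the identity on $B$, to equal $o$ at distance at least $L$ from $o$, and in between by
\[
\Pi(\Exp_o tu)=\Exp_o t'u,\qquad t'=\frac{r(L-t)}{L-r},\qquad |u|=1,\quad r\le t\le L.
\]
For $r<t<L$ we have $|dt'/dt|<1$, $t'<t$ and $t+t'<L<\pi$, so $\sin t'<\sin t$. By the Gauss lemma and the monotonicity of $|J(t)|/\sin t$, the differential of $\Pi$ has norm less than $1$ there. Hence $\Pi$ strictly shortens every nonconstant geodesic segment that is not contained in $B$.

It follows that $d(x,\Pi(q))<d(x,q)$ for $x\in B$ and $q\notin B$. Since $B$ is compact, this gives (a). The first claim in (b) follows as well. A geodesic in $B$ cannot reach a cut point of its initial point, because $2r<\rinj(M)$. This gives the second claim.

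Let $\gamma$ be the unit speed geodesic from $m$ to $q$, of length $\ell<\pi$, and put $f=\cos d(x,\gamma)$. By \eqref{eq:hess}, $f''+f\le0$. Therefore
\[
f(\ell)-f(0)\cos\ell-f'(0)\sin\ell=\int_0^\ell\sin(\ell-\tau)\,(f''+f)(\tau)\,d\tau\le0,
\]
which is \eqref{eq:cos}.
\end{proof}

For $\rho_c$ with $c>0$, and for $\tilde\rho_c$, the function $F$ is $C^1$ near $B$, and
\begin{equation}\label{eq:grad}
\grad F(m)=-E\big[w\{d(X,m)\}\,U_X\big],\qquad w(t)=\frac{\psi(t)}{\sin t},\quad w(0)=1.
\end{equation}
Finally, for $0<t<\pi/2$, $0<s<1$, $0<r<\pi/2$ and $0<a+r<\pi$,
\begin{equation}\label{eq:circ}
\cos a\cos t-s\sin a\sin t=\cos r\quad\Longleftrightarrow\quad\cot r=\Xi\big(t,s,-\cot(a+r)\big).
\end{equation}
To see this, write $a=T-r$ and expand. The equation on the left becomes
\[
\cos r\,(1-\cos T\cos t+s\sin T\sin t)=\sin r\,(\sin T\cos t+s\cos T\sin t),
\]
and dividing by $\sin T$ gives the equation on the right.

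\section{Proof of Proposition \ref{prop:three}}

Choose $t$, $s$ and $\mu>\lambda(t,s)>0$ such that $\Xi(t,s,\mu)>\cot r$. Define $T\in(\pi/2,\pi)$ by $\cot T=-\mu$, and $r'\in(0,r)$ by $\cot r'=\Xi(t,s,\mu)$. Take orthonormal vectors $m,e,v\in\mathbb R^{k+1}$ and put
\[
x_\pm=\cos t\;m+\sin t\,\big(-se\pm\sqrt{1-s^2}\,v\big),\qquad x_3=\cos T\;m+\sin T\;e.
\]
By \eqref{eq:circ}, these three points lie at distance $r'$ from $\cos(T-r')\,m+\sin(T-r')\,e$. Let $B'$ be the closed ball of radius $r'$ about that point. A great circle meets $\partial B'$ in at most two points, so the three points are not on one great circle.

For $0<\epsilon\le1$, let $P_\epsilon=\frac{1-\epsilon}2(\delta_{x_+}+\delta_{x_-})+\epsilon\delta_{x_3}$. Suppose that each $P_\epsilon$ has a unique minimizer $m_\epsilon$. By compactness, $m_\epsilon$ is continuous in $\epsilon$. The orthogonal map that fixes $m$ and $e$ and negates their orthogonal complement preserves $P_\epsilon$. So $m_\epsilon$ lies on the great circle $\Gamma$ spanned by $m$ and $e$, and by Lemma~\ref{lem:ball}(a) it lies on the arc $\Gamma\cap B'$.

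We have $m_1=x_3$. As $\epsilon\to0$, every limit point of $m_\epsilon$ minimizes $d(x_+,\cdot)$ on $\Gamma$. Hence $m_\epsilon$ tends to the unit vector $x_0$ in the direction of $\cos t\;m-s\sin t\;e$. Now
\[
\sin T\,(\cos t\;m-s\sin t\;e)+s\sin t\;x_3=(\sin T\cos t+s\cos T\sin t)\,m,
\]
and the last coefficient is positive because $\Xi(t,s,\mu)>0$. Thus $m$ lies strictly between $x_0$ and $x_3$ on the arc, and $m_\epsilon=m$ for some $\epsilon\in(0,1)$.

For this $\epsilon$, the derivative of $F$ at $m$ in the direction $e$ vanishes, so $(1-\epsilon)s\psi(t)=\epsilon\psi(T)$. By the equality case of \eqref{eq:hess}, the coefficient of $\tau^2/2$ in $F(\Exp_m\tau v)$ is
\[
(1-\epsilon)\psi(t)\{(1-s^2)h(t)+s^2\cot t\}+\epsilon\psi(T)\cot T
=(1-\epsilon)s\psi(t)\{\lambda(t,s)-\mu\}<0.
\]
This contradicts the minimality of $m$. \qed

\section{Proofs for Section \ref{sec:huber}}

\subsection{Proof of Proposition \ref{prop:growth}}

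The Huber loss is not a convex function of $-\cos t$ when $c<\pi/2$. The next lemma bounds the defect.

\begin{lemma}\label{lem:scalar}
Let $0<c\le\infty$ and $b=\min\{c,\pi/2\}$. For all $t,t'\in[0,\pi)$,
\[
\rho_c(t')-\rho_c(t)\ge w(t)\big[\cos t-\cos t'-\cos b\,\{1-\cos(t'-t)\}\big].
\]
\end{lemma}

\begin{proof}
By continuity we may take $t>0$. Let $\psi_0(\tau)=\sin(\min\{\tau,b\})$. The ratio $\psi/\psi_0$ is nondecreasing, so for either order of $t$ and $t'$,
\[
\rho_c(t')-\rho_c(t)\ge\frac{\psi(t)}{\psi_0(t)}\int_t^{t'}\psi_0.
\]
It therefore suffices to prove that
\begin{equation}\label{eq:scalar}
\int_t^{t'}\psi_0\ \ge\ \frac{\psi_0(t)}{\sin t}\big[\cos t-\cos t'-\cos b\,\{1-\cos(t'-t)\}\big].
\end{equation}

\textbf{Case I ($t\le b$).} The left side of \eqref{eq:scalar} minus the right side is
\[
\int_t^{t'}\{\psi_0(\tau)-\sin\tau\}\,d\tau+\cos b\,\{1-\cos(t'-t)\}.
\]
The integral vanishes if $t'\le b$. For $\tau>b$ we have $\sin\tau\le\sin b+\cos b\sin(\tau-b)$. So if $t'>b$, the integral is at least $-\cos b\,\{1-\cos(t'-b)\}$. This suffices, because $0<t'-b\le t'-t<\pi$.

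\textbf{Case II ($t>b$).} Put
\[
\eta=\frac{\cos b-\cos t}{\sin t}=\frac{\sin b+\sin t}{\sin t}\,\tan\frac{t-b}2\ \ge\ \tan\frac{t-b}2.
\]
The right side of \eqref{eq:scalar} equals $\sin b\,[\sin(t'-t)-\eta\{1-\cos(t'-t)\}]$. If $t'\ge t$, this is at most $(t'-t)\sin b$, which is the left side. If $t'<t$, then \eqref{eq:scalar} follows by integrating, over $0\le y\le t-t'$, the inequality
\[
\sin b\,(\cos y+\eta\sin y)-\psi_0(t-y)\ge0\qquad(0\le y\le t).
\]
For $y\le t-b$ this inequality holds because $\eta\ge\tan(y/2)$ and $\cos y+\tan(y/2)\sin y=1$. On $[t-b,t]$ its left side is a linear combination of $\cos y$ and $\sin y$. It is nonnegative at $y=t-b$, and it equals $\sin b\cos b\ge0$ at $y=t$. The interval is shorter than $\pi$, so the combination is nonnegative throughout.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
For $x\in B$, put $t=d(x,m)$, $t'=d(x,q)$ and $\ell=d(m,q)$. Applying \eqref{eq:cos} to $q$ and to $o$ gives
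\[
\cos t-\cos t'\ge(1-\cos\ell)\cos t-\ip{U_x}{U_q},\qquad
\cos t\ge\frac{\cos r-\ip{U_x}{U_o}}{\cos a}.
\]
Since $|t'-t|\le\ell<\pi$, Lemma~\ref{lem:scalar} yields
\[
\rho_c(t')-\rho_c(t)\ge w(t)\Big(\frac{\cos r}{\cos a}-\cos b\Big)(1-\cos\ell)
-\Big\langle w(t)U_x,\ U_q+\frac{1-\cos\ell}{\cos a}\,U_o\Big\rangle .
\]
Now integrate with respect to $P$. The last term vanishes by \eqref{eq:grad}. In the first term, use $w(t)\ge\min\{t,c\}/\min\{t,1\}\ge\min\{1,c\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:huber}}

We begin with Part (a). With $b=\min\{c,\pi/2\}$, the hypothesis $r\le R(c)$ says that $\cot r\ge\cos b$. Let
\[
K=\{m\in B: d(o,m)\le\pi/2-r\}.
\]
This is a closed ball, and it is convex by Lemma~\ref{lem:ball}(b).

\underline{Step I.} \emph{A Huber mean outside $K$ is the only Huber mean.} If $c=0$, then $r\le\pi/4$ and $K=B$, so there is nothing to prove. Let $c>0$, and let $m\in B\setminus K$ be a Huber mean. It is a critical point, and $a=d(o,m)$ satisfies $\cos a<\sin r$. Hence $\cos r/\cos a>\cot r\ge\cos b$. By Proposition~\ref{prop:growth}, $F(q)>F(m)$ for all other $q\in B$.

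\underline{Step II.} \emph{$F$ is convex on $K$.} Let $m_0,m_1\in K$ be at distance $\ell>0$, and let $p$ be their midpoint. For $x\in B$, put $t_i=d(x,m_i)\le\pi/2$ and $\bar t=(t_0+t_1)/2$. Adding the inequalities \eqref{eq:cos} at the base point $p$ for $q=m_0$ and $q=m_1$ gives
\begin{equation}\label{eq:mid}
\cos\bar t\,\cos\frac{t_1-t_0}2=\frac{\cos t_0+\cos t_1}2\le\cos\frac\ell2\,\cos d(x,p).
\end{equation}
Since $|t_1-t_0|\le\ell$ and $\cos\bar t\ge0$, we obtain $d(x,p)\le\bar t$. Hence
\begin{equation}\label{eq:conv}
\rho_c\{d(x,p)\}\le\rho_c(\bar t)\le\tfrac12\{\rho_c(t_0)+\rho_c(t_1)\}.
\end{equation}
So the continuous function $F$ is midpoint convex on $K$, and therefore convex.

\underline{Step III.} \emph{If there are two Huber means, then $P$ is $c$-split.} Let $m_0\ne m_1$ be Huber means. By Step I they lie in $K$. Since $F(p)\ge F(m_0)=F(m_1)$, both inequalities in \eqref{eq:conv} are equalities for almost every $x$. By continuity they are equalities for every $x\in\supp P$.

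Taking $x=o$ in \eqref{eq:mid} shows that $d(o,p)<\pi/2-r$. For $x\in\supp P$, the first equality in \eqref{eq:conv} now gives $\bar t=d(x,p)<\pi/2$. Then \eqref{eq:mid} forces $|t_1-t_0|=\ell$. Thus $x$ lies on the geodesic through $m_0$ and $m_1$, beyond one of these two points, and the arc from $x$ to that point lies in $B$. The second equality shows that $\rho_c$ is affine between $t_0$ and $t_1$, so
\begin{equation}\label{eq:far}
\min\{t_0,t_1\}\ge c\qquad\text{for all }x\in\supp P.
\end{equation}
Consequently $\rho_c(t_1)-\rho_c(t_0)$ equals a positive constant on one side of the segment $[m_0,m_1]$, and the negative of that constant on the other side. As $F(m_0)=F(m_1)$, each side has mass $1/2$. The gap between the sides is at least $\ell+2c>2c$, so $P$ is $c$-split.

\underline{Step IV.} \emph{If $P$ is $c$-split, then it has several Huber means.} Here $c<\infty$, and there are constants $\alpha>0$ and $\beta$ such that $\rho_c(t)\ge\alpha t-\beta$, with equality for $t\ge c$. For $x\in\gamma[0,s_0]$, $x'\in\gamma[s_1,L]$ and $q\in M$,
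\[
\rho_c\{d(x,q)\}+\rho_c\{d(x',q)\}\ge\alpha\,d(x,x')-2\beta.
\]
Since $\gamma$ is minimizing, equality holds for all $q\in\gamma[s_0+c,s_1-c]$. Integrating in $x$ and $x'$ shows that all these points are Huber means.

For Part (b) we have $c<\pi/2$. If $c<t<\pi/2$, then $h(t)=0$ and $\lambda(t,s)=s\cot t$, so $\Xi(t,s,\lambda(t,s))\to\cos t$ as $s\to0$. Hence $\Theta(\rho_c)\ge\cos c>\cot r$, and Proposition~\ref{prop:three} applies. \qed

\section{Proofs for Section \ref{sec:pseudo}}

\subsection{Auxiliary lemmas}

The first lemma is a moment inequality, valid in every dimension.

\begin{lemma}\label{lem:moment}
Let $\zeta$ be a random vector in $\mathbb R^k\setminus\{0\}$ with $E\zeta=0$ and $E|\zeta|^2=1$. For a unit vector $v$, put $y=\ip\zeta v^2/|\zeta|^2$, $p_1=Ey$ and $p_2=E\ip\zeta v^2$. Then for every unit vector $e$,
\[
\big(E[y\ip\zeta e]\big)^2\le p_1(1-p_1)\,p_2(1-p_2).
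\]
\end{lemma}

\begin{proof}
Let $u=\zeta/|\zeta|$ and $Se=\ip ue v-\ip ve u$. The operator $S$ is skew-symmetric, and its squared norm is $1-y$. Define
\[
V=(y-p_1)e+\ip uv Se,\qquad W=p_2\zeta+(1-2p_2)\ip\zeta v v.
\]
Since $Se\perp e$, we have $E|V|^2\le E[(y-p_1)^2+y(1-y)]=p_1(1-p_1)$. Splitting $W$ along $v$ and its orthogonal complement gives $E|W|^2=(1-p_2)^2p_2+p_2^2(1-p_2)=p_2(1-p_2)$. Next,
\[
\ip uv\ip{Se}\zeta=y\ip\zeta e-\ip\zeta v\ip ve,\qquad
\ip uv\ip\zeta v\ip{Se}v=y\ip\zeta e-y\ip\zeta v\ip ve.
\]
Substituting these identities, we find
\[
\ip VW=y\ip\zeta e-p_2\ip\zeta v\ip ve-p_1\ip eW.
\]
The last two terms are linear in $\zeta$, so they have mean zero. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

We apply it to distributions on the boundary of a spherical cap, through stereographic projection.

\begin{lemma}\label{lem:cap}
Let $0<a<r<\pi/2$, and let $e,v\in\mathbb R^k$ be unit vectors. Let $(T,u)$ be a random element of $(0,\pi)\times S^{k-1}$ such that
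\begin{equation}\label{eq:cap}
\cos a\cos T+\sin a\sin T\,\ip ue=\cos r\quad\text{almost surely},\qquad E[\sin T\;u]=0.
\end{equation}
Put $z=\cos T$, $y=\ip uv^2$, $C=Ey$ and $Z=E[yz]$. Then $Ez=\kappa:=\cos r/\cos a$, and
\[
\sin a\cos a\,(C^2-Z^2)\le\sin(a+r)\{C\cos(r-a)-Z\}.
\]
\end{lemma}

\begin{proof}
Taking expectations in \eqref{eq:cap} gives $Ez=\kappa\in(0,1)$. Let $E'$ denote expectation after reweighting by the density $(1+z)/(1+\kappa)$, and put
\[
\zeta=\Big(\frac{1+\kappa}{1-\kappa}\Big)^{1/2}\tan(T/2)\,u.
\]
Since $(1+z)\tan(T/2)=\sin T$ and $(1+z)\tan^2(T/2)=1-z$, we have $E'\zeta=0$ and $E'|\zeta|^2=1$. The quantities in Lemma~\ref{lem:moment} are $p_1=(C+Z)/(1+\kappa)$ and $p_2=(C-Z)/(1-\kappa)$. Thus
\[
p_1-p_2=\frac{2(Z-\kappa C)}{1-\kappa^2},\qquad
p_1+p_2-2p_1p_2=\frac{2(C-\kappa Z-C^2+Z^2)}{1-\kappa^2}.
\]
By \eqref{eq:cap}, $\sin T\,\ip ue=(\kappa-z)\cot a$. Hence
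\[
E'[y\ip\zeta e]=\frac{(\kappa C-Z)\cot a}{\sqrt{1-\kappa^2}}=-\tfrac12\sqrt{1-\kappa^2}\,(p_1-p_2)\cot a.
\]
As $(1-\kappa^2)\cot^2a=\sin^2r/\sin^2a-1$, Lemma~\ref{lem:moment} gives
\[
\frac{\sin^2r}{\sin^2a}\,(p_1-p_2)^2\le(p_1-p_2)^2+4p_1(1-p_1)p_2(1-p_2)=(p_1+p_2-2p_1p_2)^2.
\]
Since $p_1,p_2\in[0,1]$, we may take square roots and obtain
\[
\sin r\,(Z-\kappa C)\le\sin a\,(C-\kappa Z-C^2+Z^2).
\]
Multiply by $\cos a$, and use $\sin a\cos a+\sin r\cos r=\sin(a+r)\cos(r-a)$.
\end{proof}

The last lemma concerns the function $g$ on $(-1,1)$ defined by
\[
g(\cos t)=h(t)\sin t=\frac{c^2\sin t}{t(c^2+t^2)},\qquad 0<t<\pi.
\]

\begin{lemma}\label{lem:minorant}
If $c\ge\sqrt3$, then $g(z)\ge z$ for all $z$. If $c<\sqrt3$, there is a convex function $\check g$ on $(-1,1)$ with $0\le\check g\le g$ and $\check g=g$ on $[0,1)$.
\end{lemma}

\begin{proof}
The first claim follows from $g>0$ and from $\tan t\ge t+t^3/3$ on $(0,\pi/2)$.

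Let $c<\sqrt3$. The partial fraction expansion of the cotangent gives
\[
g'(\cos t)=-h'(t)-h(t)\cot t=\sigma(t^2),\qquad
\sigma(\tau)=\frac{2c^2}{(c^2+\tau)^2}+\sum_{n\ge1}\frac{2c^2}{(n^2\pi^2-\tau)(c^2+\tau)}.
\]
Every term of $\sigma$ is convex on $[0,\pi^2)$; each term of the series is the reciprocal of a positive concave function. Every term is also decreasing on $[0,\pi^2/4]$, because $c^2<\pi^2/2$. So $g'$ is increasing on $[0,1)$, and $g$ is convex there.

Let $L(z)=g(0)+g'(0)z$. Since $\sigma$ is convex, $\sigma(t^2)-\sigma(\pi^2/4)$ is first nonpositive and then nonnegative as $t$ runs from $\pi/2$ to $\pi$. So as $z$ decreases from $0$ to $-1$, the function $g-L$ first increases and then decreases. It starts at $0$, and its limit at $-1$ is
\[
g'(0)-g(0)=h(\pi/2)\Big(\frac2\pi+\frac{\pi}{c^2+\pi^2/4}-1\Big)>0,
\]
because both fractions exceed $1/2$. Hence $g\ge L$ on $(-1,0]$. Take $\check g=g$ on $[0,1)$ and $\check g=\max\{L,0\}$ on $(-1,0]$.
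\end{proof}

\subsection{Proof of Theorem \ref{thm:pseudo}}

We begin with Part (a). After enlarging $r$ slightly, we may assume that $\supp P$ lies in the interior of $B$. The function $F$ is smooth near $B$, because $\tilde\rho_c(t)$ is a smooth function of $t^2$.

For $m\in\partial B$ and $x\in\supp P$, \eqref{eq:cos} gives $\ip{U_x}{U_o}\ge\cos d(x,o)-\cos r>0$. So by \eqref{eq:grad}, the gradient of $F$ points strictly outward on $\partial B$. We show below that the Hessian is positive definite at every critical point in $B$. Each critical point then has index $1$. Since $B$ is diffeomorphic to a closed Euclidean ball, the Poincar\'e--Hopf theorem \citep{Milnor65} shows that there is exactly one. By Lemma~\ref{lem:ball}(a), it is the unique pseudo-Huber mean.

\underline{Step I.} \emph{Reduction to the boundary of a spherical cap.} Let $m$ be a critical point, let $a=d(o,m)<r$, and let $v\in T_mM$ be a unit vector. An atom at $m$ contributes its mass to $\Hess F(v,v)$ and nothing to the gradient, so we may assume that $X\ne m$ almost surely. Write $t=d(X,m)$, $u=u_X$ and $y=\ip uv^2$. By \eqref{eq:hess},
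\begin{equation}\label{eq:H1}
\Hess F(v,v)\ge E\big[\psi(t)\{h(t)\,y+(1-y)\cot t\}\big].
\end{equation}
If $a=0$, then $t<\pi/2$ and the right side is positive.

Let $a>0$ and $e=u_o$. Let $T\in[r-a,r+a]$ be the unique solution in $(0,\pi)$ of the first equation in \eqref{eq:cap}. It is the distance in the direction $u$ to the boundary of a spherical cap of radius $r$ whose center lies at distance $a$ in the direction $e$. By \eqref{eq:cos},
\[
\cos r\le\cos a\cos t+\sin a\sin t\,\ip ue,
\]
so $t\le T$. Both $h$ and $\cot$ are decreasing, so we may replace $t$ by $T$ inside the braces in \eqref{eq:H1}.

Let $\nu$ be the probability measure with density proportional to $\psi(t)/\sin T$ with respect to $P$. Since $m$ is critical, $E[\psi(t)u]=0$, and so \eqref{eq:cap} holds under $\nu$. In the notation of Lemma~\ref{lem:cap}, we obtain
\[
\Hess F(v,v)\ge E\Big[\frac{\psi(t)}{\sin T}\Big]\,\Big(\kappa-E_\nu\big[y\{z-g(z)\}\big]\Big).
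\]
It remains to prove that
\begin{equation}\label{eq:goal}
E_\nu\big[y\{z-g(z)\}\big]<\kappa.
\end{equation}

\underline{Step II.} \emph{Reduction to a single distance.} If $c\ge\sqrt3$, then \eqref{eq:goal} follows from Lemma~\ref{lem:minorant}. It is also clear if $C=0$. So let $c<\sqrt3$ and $C>0$, and put $\bar z=Z/C$. By Lemma~\ref{lem:minorant} and Jensen's inequality,
\[
E_\nu\big[y\{z-g(z)\}\big]\le C\{\bar z-\check g(\bar z)\}.
\]
We have $C\le1$, $\check g\ge0$, and $\check g=g>0$ on $[0,1)$. So \eqref{eq:goal} holds when $\bar z\le\kappa$.

\underline{Step III.} \emph{Comparison with an isosceles triangle.} Suppose that $\bar z>\kappa$. Put $z_0=\cos(r-a)$ and $z_1=\cos(r+a)<\kappa$. Lemma~\ref{lem:cap} gives
\begin{equation}\label{eq:C}
0<C\le\frac{\sin(a+r)}{\sin a\cos a}\cdot\frac{z_0-\bar z}{1-\bar z^2},
\end{equation}
so $\bar z<z_0$. Write $\bar z=\cos\bar t$ with $0<\bar t<\pi/2$, and put
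\[
s=\frac{\bar z\cos a-\cos r}{\sin a\sin\bar t}>0,\qquad\mu=-\cot(a+r).
\]
Direct calculation gives
\[
1-s^2=\frac{(z_0-\bar z)(\bar z-z_1)}{\sin^2a\,(1-\bar z^2)}>0,\qquad
\cos\bar t-s\mu\sin\bar t=\frac{(\bar z-z_1)\cos r}{\sin a\sin(a+r)}>0.
\]
Thus $0<s<1$, and \eqref{eq:C} reads $C\le\kappa(1-s^2)/(\cos\bar t-s\mu\sin\bar t)$. Moreover, with $\lambda=\lambda(\bar t,s)$,
\[
(1-s^2)\{\bar z-g(\bar z)\}=\cos\bar t-s\lambda\sin\bar t.
\]
If \eqref{eq:goal} failed, then $C\{\bar z-g(\bar z)\}\ge\kappa$ by Step II. This would give
\[
\cos\bar t-s\lambda\sin\bar t\ge\cos\bar t-s\mu\sin\bar t>0,
\]
and so $0<\lambda\le\mu$. The numerator of $\Xi$ decreases in its third argument, and the denominator increases on $[0,\infty)$. By \eqref{eq:circ}, we would therefore have
\[
\cot r=\Xi(\bar t,s,\mu)\le\Xi(\bar t,s,\lambda)\le\Theta(\tilde\rho_c).
\]
This contradicts $r<\tilde R(c)$, and Part (a) is proved.

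Part (b) is Proposition~\ref{prop:three}.

For Part (c), letting $s\to1$ in \eqref{eq:Rt} shows that $\Theta(\tilde\rho_c)\ge0$. The supremum is positive if and only if $\tan t<t+t^3/c^2$ for some $t\in(0,\pi/2)$, that is, if and only if $c<\sqrt3$. The function $\cos t-h(t)\sin t$ extends continuously to $[0,\pi/2]$, with value $0$ at $t=0$, and it is everywhere less than $1$. The denominator in \eqref{eq:Rt} exceeds $1$, so $\Theta(\tilde\rho_c)<1$. Finally, for fixed $t$ and $s$, the ratio in \eqref{eq:Rt} tends to $\Xi(t,s,s\cot t)$ as $c\to0$. Letting $s\to0$ and then $t\to0$ shows that $\Theta(\tilde\rho_c)\to1$. \qed

\section{Proofs for Section \ref{sec:clt}}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
Let $m\in B$ be a critical point, and let $A=\{q\in B:d(o,q)\ge\pi/2-r\}$. If $m\in A$, then $\cos r/\cos d(o,m)\ge\cot r\ge\cos b$, and Proposition~\ref{prop:growth} shows that $m$ is a Huber mean.

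Otherwise $m\in K$, and $m$ minimizes $F$ on $K$ by Step II in the proof of Theorem~\ref{thm:huber}. Suppose that $m$ is not a Huber mean. Since $A$ is compact and does not contain $m$, the number
\[
\tau=\max_{q\in A}\frac{F(m)-F(q)}{\rho_c\{d(m,q)\}}
\]
is well defined and positive. The function $F+\tau\rho_c\{d(m,\cdot)\}$ attains its minimum over $B=K\cup A$ both at $m$ and at a point of $A$. So the distribution $(P+\tau\delta_m)/(1+\tau)$ has two Huber means, one of which belongs to its support. This contradicts \eqref{eq:far}, because $c>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clt}]
After enlarging $r$ slightly, we may assume that $m_0$ is interior to $B$. The gradient of $\rho\{d(x,\cdot)\}$ is Lipschitz near $m_0$, uniformly in $x\in B$, and it is differentiable at $m_0$ for almost every $x$. By dominated convergence, $F$ has a second-order Taylor expansion at $m_0$ with Hessian $H$.

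In case (ii), $H$ is positive definite by Theorem~\ref{thm:pseudo}(a). In case (i), put $a=d(o,m_0)$. If $a\ge\pi/2-r$, then $\cos r/\cos a\ge\cot r>\cos b$, and $H$ is positive definite by Proposition~\ref{prop:growth}. If $a<\pi/2-r$, then $t=d(X,m_0)<\pi/2$ almost surely. For a unit vector $v$, \eqref{eq:hess} then gives
\[
H(v,v)\ge E\big[\psi(t)\cot t\,(1-\ip{u_X}v^2)\,1_{X\ne m_0}\big]>0,
\]
because $P$ is not carried by the geodesic through $m_0$ in the direction $v$.

The sample objectives are equi-Lipschitz on the compact set $B$, so they converge uniformly to $F$ almost surely. Hence $m_n\to m_0$ almost surely. We now use Theorem~5.23 of \citet{vdV98}. It gives asymptotic normality, with the sandwich covariance, for a consistent $M$-estimator under three conditions: the criterion is locally Lipschitz with a square integrable constant, it is almost surely differentiable at the true parameter, and its expectation has a nonsingular second-order expansion there. All three conditions hold in normal coordinates at $m_0$.
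\end{proof}

\end{document}
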